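\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hmf}{\mathrm{hmf}}
\newcommand{\HMF}{\mathrm{HMF}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SB}{\mathcal{S}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
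\numberwithin{equation}{section}

\begin{document}

\title{Equivariant colored $\mathfrak{sl}(N)$-homology and the width of a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu constructed, for each $N$, an invariant of colored links over a polynomial ring in $N$ variables. We show that all these invariants are base changes of one triply graded complex. Its number of parameters is controlled by the size of the tangles needed to assemble the link along a tree.

As an application, the reduced $k$-colored $\mathfrak{sl}(N)$-homology of a knot with $c$ crossings agrees with its reduced HOMFLY-PT homology for all $N\geq \frac94 k\sqrt{c+2}$. For arborescent knots, $N\geq 3k$ suffices. The order $k\sqrt{c}$ and the bound $3k$ are both optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Background}
Let $N\geq2$ and $R_B=\C[B_1,\dots,B_N]$, with $\deg B_k=2k$. Define $P$ and $f$ by
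\[
P(X)=X^N+\sum_{k=1}^N(-1)^kB_kX^{N-k},\qquad f'=(N+1)P,\qquad f(0)=0.
\]
In \cite{Wu}, Wu uses $f$ to build a complex $C_f(D)$ of matrix factorizations from a diagram $D$ of a link $L$ colored by positive integers. His Theorem 1.1 says that its homotopy type, and hence its homology $H_f(L)$, is a link invariant. His Theorem 1.2 treats the specializations $B_k=b_k\in\C$ and their spectral sequences.

This theory has since been defined over $\zed$ \cite{RoW} and made functorial \cite{ETW}. Its specializations have been decomposed \cite{RW}, and it has been given an action of part of the Witt algebra \cite{QRSW,GR}. In each case there is one invariant for every $N$, with $N$ parameters.

The dependence on $N$ was studied by Rasmussen \cite{Ra} and, for colored links, by Wedrich \cite{We}. They constructed spectral sequences from HOMFLY-PT homology to $\mathfrak{sl}(N)$-homology. For a knot, the reduced ones collapse for degree reasons once $N$ is large compared with the spread of the gradings. Nakagane and Sano \cite{NS} observed collapse for all $N\geq3$ in the uncolored examples they computed.

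\subsection{Main results}
A tangle is a colored oriented tangle diagram in a disc, and its arcs are its non-closed components. A \emph{collar} is a diagram in an annulus whose strands run monotonically between the two boundary circles, with arbitrary orientations.

\begin{definition}\label{def-width}
An \emph{assembly} of $L$ is a construction of a diagram of $L$ from single crossingless arcs by the following operations.
\begin{enumerate}[(A)]
\item Attach a collar to a tangle.
\item Glue two tangles along intervals in their boundaries, provided that all strands through the interval (there may be none) pass from the first tangle to the second.
\item Join two adjacent end points of a tangle by a cap.
\end{enumerate}
The \emph{weight} of a tangle is the sum of the colors of its arcs. The \emph{width} $\omega(L)$ is the minimum, over all assemblies, of the largest weight that occurs.
\end{definition}

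Let $L_1,\dots,L_r$ be the components of $L$, with colors $k_1,\dots,k_r$. Choose a marked point on each $L_i$, with alphabet $\mathbb{X}_i$, and put $\Lambda=\Sym(\mathbb{X}_1|\cdots|\mathbb{X}_r)$. Define
\[
\CC_N(L)=(H(C_f(D),d_{mf}),d_\ast).
\]
Its terms are free over $R_B$ and lie in one $\zed_2$-degree, so it carries the same information as $C_f(D)$. We view it in the derived category of graded $\Lambda\otimes R_B$-modules. For any alphabet $\mathbb{X}$, write $Q_{\mathbb{X}}=\prod_{x\in\mathbb{X}}(X-x)$.

We use variables $u_i$ of bidegree $(-2i,2)$, and give the letters of all alphabets bidegree $(2,0)$. Once $N$ is chosen, bidegree $(i,j)$ is read as degree $i+Nj$.

\begin{theorem}\label{thm-main}
Suppose that $L$ has an assembly in which every tangle has at most $t_i$ arcs belonging to $L_i$. Put
\[
Q=\prod_i Q_{\mathbb{X}_i}^{\,t_i},\qquad m=\sum_i k_it_i,\qquad J=\Lambda[u_0,\dots,u_{m-1}].
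\]
Let $\rho_N:J\to\Lambda\otimes R_B$ be the $\Lambda$-algebra map that sends $\sum u_iX^i$ to the remainder of $P$ modulo $Q$. Then there is a bounded complex $\CC(L)$ of finitely generated bigraded free $J$-modules such that
\[
\CC_N(L)\cong\rho_N^\ast\,\CC(L)\qquad\text{for every }N\geq2.
\]
It is unique up to homotopy equivalence. The homology of $\CC(L)/(u)$ is the colored HOMFLY-PT homology of $L$, up to regrading.

Consequently, for every $N\geq m$,
\[
H_f(L)\cong H(\CC(L))\otimes_\C\C[B_1,\dots,B_{N-m}],
\]
and $H_f(L)$ has projective dimension at most $m$ over $R_B$.
\end{theorem}

For a knot one can take $m=\omega(L)$. After reduction, the same is true for every link. Put
\[
\widetilde{\CC}_N(L)=\CC_N(L)\Lotimes_\Lambda\C,\qquad \widetilde H_N(L)=H(\widetilde{\CC}_N(L)\Lotimes_{R_B}\C).
\]
Let $\widetilde H_\infty(L)$ be the homology obtained by applying $\Lotimes_\Lambda\C$ to the colored HOMFLY-PT complex of \cite{MSV,WW}.

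\begin{theorem}\label{thm-reduced}
Let $\omega=\omega(L)$. There is a bounded complex $\widetilde{\CC}(L)$ of finitely generated bigraded free $\C[u_0,\dots,u_{\omega-1}]$-modules which becomes $\widetilde{\CC}_N(L)$, for every $N\geq2$, when $u_i$ is replaced by the coefficient of $X^i$ in $P$. Moreover,
\[
\widetilde H_N(L)\cong\widetilde H_\infty(L)\qquad\text{for every }N\geq\omega .
\]
For such $N$, the spectral sequence of the specialization $B_k=b_k$ of $\widetilde{\CC}_N(L)$ does not depend on $b_1,\dots,b_{N-\omega}$. It collapses at $E_1$ if the remaining $b_k$ vanish.
\end{theorem}

The strength of these theorems comes from the fact that $\omega$ is small. Denote by $\cw(D)$ the carving width of the $4$-valent graph underlying $D$. Its definition is recalled in Section \ref{sec-width}.

\begin{proposition}\label{prop-width}
Suppose that all colors of $L$ are at most $k$.
\begin{enumerate}[(a)]
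\item If $L$ has a Morse position meeting every regular level in at most $2t$ points, then $\omega(L)\leq kt$.
\item If $L$ is arborescent, then $\omega(L)\leq 3k$.
\item If $D$ is a connected diagram of $L$ with at least two crossings, none of them nugatory, then $\omega(L)\leq\frac34k\,\cw(D)$.
\item If $L$ has a diagram with $c$ crossings, then $\omega(L)\leq\frac94k\sqrt{c+2}$.
\end{enumerate}
\end{proposition}

By contrast, the bridge number and the braid index can grow linearly in $c$, even for Montesinos knots \cite{BZ}, which are arborescent.

\begin{corollary}\label{cor-rasmussen}
Let $K$ be a knot colored by $1$. Rasmussen's spectral sequence from the reduced HOMFLY-PT homology of $K$ to its reduced $\mathfrak{sl}(N)$-homology has no non-zero differentials if $N\geq\omega(K)$. In particular, this holds if $K$ is arborescent and $N\geq3$, or if $K$ has $c$ crossings and $N\geq\frac94\sqrt{c+2}$.
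\end{corollary}

The thresholds are attained for all choices of the $k_i$ and $t_i$.

\begin{theorem}\label{thm-sharp}
Let $L$ be the closure of a colored braid of total color $n\geq3$ which is the product of a negative full twist and a negative braid. Then $\omega(L)=n$, and
\[
\dim\widetilde H_N(L)<\dim\widetilde H_\infty(L)\qquad\text{for }2\leq N<n.
\]
There is no complex as in Theorem \ref{thm-main} with $m<n$.
\end{theorem}

The negative $(s,s+1)$ torus knot has a diagram with $c=s^2-1$ crossings. For $s\geq 3$ and color $k$, its threshold is therefore $k\sqrt{c+1}$. So the bound obtained from (d) is optimal up to a constant factor. For $s=3$ this knot is a pretzel knot, with a diagram of carving width $4$. So the constants $3$ and $\frac34$ in (b) and (c) cannot be lowered.

\subsection{Structure of the proof}
Differentiating the differential of a complex with respect to a parameter gives a class $\kappa$ of homological degree $1$. If $\kappa$ vanishes, the complex does not depend on that parameter. We record this in Section \ref{sec-algebra}.

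Sections \ref{sec-graphs} and \ref{sec-braids} compare Wu's matrix factorizations with bimodules and construct a universal complex from a braid. That complex has too many parameters. Section \ref{sec-vary} is the heart of the paper. There we define $\kappa$ for tangles and show that its vanishing survives each step of an assembly. This removes the extra parameters. Section \ref{sec-width} contains the bounds on $\omega$ and the proof of sharpness.

\subsection{Some remarks}
Section \ref{sec-graphs} is largely an equivariant form of arguments of Rasmussen \cite{Ra}, Becker \cite{Be} and Wedrich \cite{We}. The reduction to circles used there is that of Queffelec and Rose \cite{QR}. We include proofs because we need linearity over $R_B$ and over the alphabets.

The class $\kappa$ is the usual Atiyah class. For closed links, the derivatives of the differential in the $B_k$ were used by Wu in \cite{Wu-LG}. The derivations in \cite{QRSW,GR} move the alphabets, whereas ours fix them. Computing morphisms by removing invertible crossings is an idea of Bar-Natan \cite{BN}.

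Like \cite{Wu}, we work over $\C$. Our proof uses characteristic $0$ in an essential way. We do not claim that the constant $\frac94$ is optimal.

\section{Some Algebra}\label{sec-algebra}

In this section $R$ is a polynomial ring in finitely many variables of positive degree. It may also be bigraded, with some combination of the two gradings positive. A bounded complex of graded $R$-modules with finitely generated homology is quasi-isomorphic to a bounded complex of finitely generated graded free modules. We call the latter a \emph{free model}.

\subsection{Null-homotopic variables}
For homogeneous $z_1,\dots,z_s$, let $K(z)$ be their Koszul complex. Let $E$ be the exterior algebra over $\C$ on its generators, with zero differential.

\begin{lemma}\label{lem-koszul}
\begin{enumerate}[(a)]
\item Let $M$ be a bounded complex of finitely generated graded $R[z_1,\dots,z_s]$-modules on which each $z_i$ is null-homotopic. Then $H(M)$ is finitely generated over $R$, and $M\Lotimes_{R[z]}R\cong M\otimes E$ in the derived category of $R$.
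\item If $M,M'$ are free models over $R$ and $M\otimes E\simeq M'\otimes E$, then $M\simeq M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $z_i$ annihilate $H(M)$. The complex $M\otimes K(z)$ is an iterated cone, and at each step the cone is that of a null-homotopic map. This gives (a).

The homotopy category of free models is Krull--Schmidt, and the grading shifts act freely on its indecomposable objects. So its split Grothendieck group is a free module over a ring of Laurent polynomials. The class of $E$ is a non-zero element of that ring, which gives (b).
\end{proof}

\subsection{The class $\kappa$}
A \emph{derivation} $\partial$ of a graded $\C$-linear additive category is a family of homogeneous linear endomorphisms of its morphism spaces, all of one degree, which satisfies the Leibniz rule. For a bounded complex $(Y,d)$, differentiating $d^2=0$ shows that $\partial(d)$ is a cocycle. Put
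\[
\kappa_\partial(Y)=[\partial(d)]\in H^1(\End(Y)).
\]
For a chain map $g:Y\to Y'$, differentiating $dg=gd$ gives
\begin{equation}\label{eq-natural}
\kappa_\partial(Y')\circ g=g\circ\kappa_\partial(Y).
\end{equation}
So the vanishing of $\kappa_\partial$ is invariant under homotopy equivalence and passes to direct summands. A derivation of a ring acts on maps of free modules with chosen bases, entry by entry.

\begin{lemma}\label{lem-integrate}
Let $Y$ be a bigraded free model over $R[v_1,\dots,v_s]$. Assume that the second degree is non-negative on $R$ and positive on each $v_j$. If $\kappa_{\partial/\partial v_j}(Y)=0$ for all $j$, then $Y\cong (Y/(v))\otimes\C[v_1,\dots,v_s]$.
\end{lemma}

\begin{proof}
Write $\partial d/\partial v_1=[h,d]$ with $h$ bihomogeneous. The operator $\nabla=\partial/\partial v_1-h$ commutes with $d$ and with the other variables, and $[\nabla,v_1]=1$. It lowers the second degree, so it is locally nilpotent. Since the characteristic is $0$, it follows that $Y=\bigoplus_{i\geq0}v_1^i\ker\nabla$ and $\ker\nabla\cong Y/v_1Y$. The hypotheses on $v_2,\dots,v_s$ pass to $Y/v_1Y$, and we conclude by induction.
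\end{proof}

\section{Matrix Factorizations Associated to Upward MOY Graphs}\label{sec-graphs}

We use the notation of \cite{Wu}. Recall from \cite{KR,Wu-color} that the categories $\hmf$ are Krull--Schmidt. We suppress overall shifts of the $\zed_2$-grading.

\subsection{Bimodules}
A tangle or knotted MOY graph has \emph{upward boundary} if it is drawn in a rectangle with its entrances at the bottom and its exits at the top. A MOY graph is \emph{upward} if, in addition, all its edges point upward. Let $n$ be the total color of the exits and $\mathbb{T}$ the union of their alphabets.

For an upward graph $\Gamma$, the entries in the right column of the Koszul matrix factorization $C_f(\Gamma)$ form a regular sequence. The quotient by this sequence is $S_\Gamma\otimes R_B$, where $S_\Gamma$ is the singular Bott--Samelson bimodule of $\Gamma$. Symmetric polynomials in all $n$ variables act on $S_\Gamma$ in the same way from the top and from the bottom.

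For a fixed boundary, let $\SB$ be the category of direct summands of finite sums of shifts of the $S_\Gamma$. We use the following standard facts.
\begin{enumerate}
\item[(S1)] $\SB$ has finitely many indecomposable objects up to shift. Its objects are free of finite rank on either side and have adjoints. Its graded morphism spaces are finitely generated over the boundary ring. If all boundary colors are $1$, it is the category of Soergel bimodules, which categorifies the Hecke algebra of $S_n$. See \cite{Wi}.
\item[(S2)] An upward crossing has a Rickard complex over $\SB$. Its terms are the $S_{\Gamma_k}$, for the graphs $\Gamma_k$ in Wu's complex of that crossing. These complexes are invertible and satisfy the braid relations. Up to shifts, they are invariant under fork sliding, and a fork absorbs a crossing of its two legs. See \cite{WW,HRW1}.
\item[(S3)] On a Rickard complex, the actions of a symmetric polynomial at the two ends of a strand are homotopic. See \cite{RW,HRW2}.
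\end{enumerate}

Write the differential of a Koszul matrix factorization as $d_++d_-$. Here $d_+$ comes from the right column and lowers the Koszul degree, while $d_-$ comes from the left column and raises it. We choose the left columns linearly in $f$, making one choice for each monomial $X^j$, independently of $N$. There is a projection
\[
\ve:C_f(\Gamma)\to S_\Gamma\otimes R_B .
\]
It satisfies $\ve d_\pm=0$ and is a quasi-isomorphism for $d_+$.

Suppose that the total potential is $0$ and the Koszul degree is bounded. Then a $d_+$-quasi-isomorphism that commutes with $d_-$ is a quasi-isomorphism for $d_++d_-$. Indeed, any cycle in its cone can be changed by a boundary so as to raise its lowest Koszul degree. It follows that
\begin{equation}\label{eq-compare}
\Hom(C_f(\Gamma_0),C_f(\Gamma))\longrightarrow\Hom(C_f(\Gamma_0),S_\Gamma\otimes R_B)
\end{equation}
is a surjective quasi-isomorphism. So a bimodule map $g$ has a lift $\Phi(g)$ with $\ve\Phi(g)=g\ve$, unique up to homotopy. Composites and tensor products of lifts are lifts. We obtain functors $\Phi:\SB\to\hmf$ with $\Phi(S_\Gamma)=C_f(\Gamma)$, compatible with stacking graphs and with placing them side by side.

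\begin{lemma}\label{lem-crossing}
$\Phi$ takes the Rickard complex of a crossing to a complex isomorphic to Wu's.
\end{lemma}

\begin{proof}
If one of the two colors exceeds $N$, both complexes vanish. Otherwise we use \cite[Lemma 6.6]{Wu}: between two consecutive non-zero terms, in either direction, the morphisms start in degree $1$, where they form a line. Wu's differentials span these lines. So it suffices to show that the image of the Rickard complex has no zero differential between non-zero terms.

If it had one, it would be a direct sum of two non-zero complexes. Neither would be contractible, since a contraction needs morphisms of degree $-1$. But the image is invertible by (S2). Its ring of degree $0$ endomorphisms up to homotopy is therefore that of two parallel arcs, namely $\C$. This is a contradiction.
\end{proof}

In particular, (S3) holds for Wu's complexes.

\subsection{Closures}
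Assume that the top and bottom colors agree, and let $R$ be the ring of polynomials symmetric in each top alphabet. Let $I$ be the matrix factorization of the closing arcs. For $A\in\SB$,
\[
H(A\otimes I,d_+)=\HH(A)\otimes R_B,
\]
where $\HH(A)=\bigoplus_{p=0}^n\HH_p(A)$ is Hochschild homology over $R$.

Let $\delta_j$ be the operator on $\HH(A)$ induced by $d_-$ when $f$ is replaced by $X^{j+1}/(j+1)$. The $\delta_j$ are $R$-linear and natural in $A$. They anticommute and square to zero. For a polynomial $G=\sum g_jX^j$ with coefficients in a commutative $R$-algebra, put $\delta_G=\sum g_j\delta_j$. Thus $d_-$ induces $(N+1)\delta_P$.

\begin{lemma}\label{lem-remainder}
$\delta_G$ depends only on $G$ modulo $Q_{\mathbb{T}}$.
\end{lemma}

\begin{proof}
Let $z_j$ be the difference of the power sums $p_{j+1}/(j+1)$ at the top and at the bottom. Then $\delta_j$ is exterior multiplication by an element $\alpha_j$ of Koszul degree $1$ with $d_+\alpha_j=-z_j$.

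For $j\geq n$, write $z_j=\sum_{i<n}c_{ji}z_i$ with $c_{ji}\in R\otimes R$. Then $\alpha_j-\sum c_{ji}\alpha_i$ is a $1$-cycle in the Koszul complex of a regular sequence. So it is a boundary, and multiplication by it is null-homotopic for $d_+$. Hence $\delta_j=\sum c_{ji}\delta_i$ on $\HH(A)$, where the top and bottom variables are now identified.

Differentiate $z_j=\sum c_{ji}z_i$ in a variable $x\in\mathbb{T}$, and then make this identification. The result is $x^j=\sum c_{ji}x^i$. So $\sum c_{ji}X^i$ is the remainder of $X^j$ modulo $Q_{\mathbb{T}}$.
\end{proof}

\begin{lemma}\label{lem-concentration}
The homology of $(\HH(A)\otimes R_B,\delta_P)$ lies in Koszul degree $n$. Hence there is a natural isomorphism
\[
H(\Phi(A)\otimes I)\cong(\HH_n(A)\otimes R_B)/\mathrm{Im}\,\delta_P .
\]
\end{lemma}

\begin{proof}
Fix $p<n$, and let $\tau(A)$ be the Hilbert series of the homology in degree $p$. It is additive, and it suffices to prove that $\tau(S_\Gamma)=0$. The map $\ve\otimes1$ identifies our complex with the $d_+$-homology of the matrix factorization of the closure of $\Gamma$. So $\tau(S_\Gamma)$ does not depend on the level at which this closure is cut open.

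Inserting a bubble in an edge multiplies $\tau$ by a non-zero Laurent polynomial. We may therefore assume that all boundary colors are $1$. Then $\tau$ is a trace on the Hecke algebra. A trace is determined by its values on the Kazhdan--Lusztig elements of the longest elements of the Young subgroups. Indeed, at $q=1$ the irreducible characters of these elements form the Kostka matrix, up to non-zero scalars.

The corresponding closed graphs are concentric circles with bubbles. For circles, $d_+=0$ and $d_-$ is the Koszul differential of the partial derivatives of $f$ in the elementary symmetric polynomials. These form a regular sequence by \cite[Proposition 3.13]{Wu} and its proof, unless a color exceeds $N$, in which case one of them is a unit. So $\tau=0$.

The last statement follows from the quasi-isomorphism $\ve\otimes1$ and the spectral sequence that takes $d_+$-homology first.
\end{proof}

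\subsection{Derivations}
Let $\EE$ be the graded category with the objects of $\SB$ and with $\Hom_\EE(A,A')=\Hom_\HMF(\Phi A,\Phi A')$. For $0\leq j<N-n$, let $\partial_j$ be the derivation of $\SB\otimes R_B$ which vanishes on bimodule maps and acts on the coefficients of $P$ by
\[
\partial_j(P)=Q_{\mathbb{T}}X^j .
\]
This makes sense because the coefficients of $Q_{\mathbb{T}}$ are central in $\SB$.

\begin{proposition}\label{prop-full}
The map $\Hom_\SB(A,A')\otimes R_B\to\Hom_\EE(A,A')$ is surjective. Its kernel is stable under the $\partial_j$, so these induce derivations of $\EE$.
\end{proposition}

\begin{proof}
Let $A^\ast$ be the right adjoint of $A$. The unit and counit are bimodule maps. They identify $\Hom(A,A')$ with $\Hom(R,A^\ast A')$ both in $\SB\otimes R_B$ and in $\EE$, and the first identification commutes with $\partial_j$. So we may assume that $A$ is the identity bimodule $R$.

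The dual of $\Phi(R)$ is a shift of $I$, with Koszul degree $p$ corresponding to $n-p$. By \eqref{eq-compare} and Lemma \ref{lem-concentration}, our map is the projection
\[
\Hom_\SB(R,A')\otimes R_B=\HH_n(A')\otimes R_B\longrightarrow(\HH_n(A')\otimes R_B)/\mathrm{Im}\,\delta_P .
\]
Finally, $[\partial_j,\delta_P]=\delta_{Q_{\mathbb{T}}X^j}=0$ by Lemma \ref{lem-remainder}.
\end{proof}

If $A$ is indecomposable, then the degree $0$ part of $\End_\SB(A)\otimes R_B$ is local. To see this, note that the degrees of $\End_\SB(A)$ are bounded below, so the terms involving the $B_k$ form a nilpotent ideal. Hence $\Phi(A)$ is indecomposable or zero. It follows that $\EE$ is closed under direct summands in $\hmf$, up to isomorphism.

\subsection{Closing one strand}
Let $\iota$ be the functor that adds a vertical strand of color $k$ on the right. Let $\Tr$ be the functor that closes such a strand. Everything below holds equally on the left.

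\begin{lemma}\label{lem-trace}
\begin{enumerate}[(a)]
\item Up to a grading shift, $\Tr$ is right adjoint to $\iota$.
\item $\Tr$ takes objects of $\EE$ to objects of $\EE$, up to isomorphism.
\item If a knotted MOY graph has upward boundary, then its complex is homotopy equivalent to a complex over $\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix factorization of an arc has finite rank, and its dual is a shift of that of the reversed arc. So (a) is the tensor-hom adjunction.

For (b), insert bubbles in all boundary edges to split them into strands of color $1$. The old graph is a summand of the new one. After sliding a vertex around the closing arc, we are reduced to closing strands of color $1$, one at a time, in Soergel bimodules. Every element of $S_n$ has a reduced word containing $s_{n-1}$ at most once. So every indecomposable Soergel bimodule is a summand of one of the form $\iota(A)$ or $\iota(A)\,S\,\iota(A')$, where $S$ is the wide edge on the last two strands. By \cite[Proposition 3.13 and Theorem 5.1]{Wu}, the closures of these are $A\{[N]\}$ and $AA'\{[N-1]\}$.

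For (c), rotate all vertices and crossings so that they point upward, and apply Alexander's braiding procedure to the downward segments. It passes each segment over or under the rest of the diagram. This uses only Reidemeister moves and fork sliding, which preserve the complex up to shifts by \cite[Theorems 7.1 and 8.1]{Wu}. The result is a partial closure of a knotted graph whose edges all point upward. Now apply (b) to each of its resolutions.
\end{proof}

For a graph without crossings, (c) shows that its matrix factorization is a summand of an object of $\EE$, and so belongs to $\EE$. For the empty boundary, $\EE$ consists of the finitely generated graded free $R_B$-modules. Together with the parity statement \cite[Lemma 9.7]{Wu}, this justifies the description of $\CC_N(L)$ in the introduction.

\section{Chain Complexes Associated to Closed Braids}\label{sec-braids}

\begin{lemma}\label{lem-invariance}
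The isomorphism class of $\CC_N(L)$ in the derived category of graded $\Lambda\otimes R_B$-modules does not depend on the diagram or on the base points.
\end{lemma}

\begin{proof}
Wu's equivalences are local. So they are $\Lambda$-linear for changes of marking and for Reidemeister moves away from the base points.

It remains to move a base point. Let $\mathbb{X}_i'$ mark another point of $L_i$, and put $z_j=e_j(\mathbb{X}'_i)-e_j(\mathbb{X}_i)$. These act null-homotopically by (S3). After the derived reduction modulo the $z_j$, the two $\Lambda$-module structures coincide. Apply Lemma \ref{lem-koszul}(a) to each structure, and cancel $E$ by Lemma \ref{lem-koszul}(b).
\end{proof}

\begin{proposition}\label{prop-braid}
Let $L$ be the closure of a braid $\beta$ with $n_i$ strands on $L_i$. Put $Q_\beta=\prod Q_{\mathbb{X}_i}^{n_i}$ and $n=\deg Q_\beta$. There is a bigraded free model $\CC_\beta$ over $\Lambda[u_0,\dots,u_{n-1}]$ with the following properties.
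\begin{enumerate}[(i)]
\item For each $N\geq2$, the substitution $\sum u_iX^i\mapsto P\bmod Q_\beta$ turns $\CC_\beta$ into $\CC_N(L)$.
\item $\CC_\beta/(u)$ is a free model over $\Lambda$ of the colored HOMFLY-PT complex of $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y_\beta$ be the Rickard complex of $\beta$, with differential $d$. The colored HOMFLY-PT complex is $\HH(Y_\beta)$, taken term by term. Define
\[
M=\HH(Y_\beta)\otimes\C[u_0,\dots,u_{n-1}],\qquad d_M=(-1)^pd+\sum_iu_i\delta_i\quad\text{on }\HH_p .
\]
The Koszul generator belonging to $e_j$ has degree $2j-1-N$ in \cite{Wu}, and we give it bidegree $(2j-1,-1)$. Likewise we read Wu's normalizing shifts $q^{\pm k(N+1-k)}$ as $\pm(k-k^2,k)$. Then $u_i\delta_i$ has bidegree $(1,1)$. Finally, shift $\HH_p$ by $(n-p,n-p)$ in bidegree and by $p-n$ in homological degree. Now $d_M$ has bidegree $(0,0)$ and homological degree $1$.

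Map $R[u]$ to $R\otimes R_B$ by $\sum u_iX^i\mapsto P\bmod Q_{\mathbb{T}}$. Each term of $M$ is extended from $R$, so the ordinary base change of $M$ is also the derived one. By Lemma \ref{lem-remainder}, it is $\HH(Y_\beta)\otimes R_B$ with differential $\pm d+\delta_P$. By Lemmas \ref{lem-crossing} and \ref{lem-concentration}, it is quasi-isomorphic to $\CC_N(L)$ over $R\otimes R_B$.

Take the base points on the closing arcs. Then $R=\Lambda[z]$, where the $z$'s are the differences between the $e_j$ of a closing arc and the $e_j$ at the base point of its component. By (S3), they are null-homotopic on $M$ and on $\CC_N(L)$. Let $\CC_\beta$ be a free model of $M$ over $\Lambda[u]$. Then (ii) is clear.

Setting $z=0$ turns $Q_{\mathbb{T}}$ into $Q_\beta$. So the substitution in (i) turns $M\Lotimes_R\Lambda$ into $\CC_N(L)\Lotimes_R\Lambda$. By Lemma \ref{lem-koszul}(a), these are $\CC_\beta\otimes E$ and $\CC_N(L)\otimes E$. Cancelling $E$ over $\Lambda\otimes R_B$ gives (i).
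\end{proof}

\section{Invariance under Variations of the Potential}\label{sec-vary}

\subsection{Upward assemblies}
Consider the following operations on tangles with upward boundary, starting from the empty tangle.
\begin{enumerate}[(1)]
\item Add a vertical strand on the left or on the right.
\item Stack one tangle on another.
\item Close the leftmost or the rightmost strand.
\item Attach a collar, so that the result again has upward boundary.
\end{enumerate}

\begin{lemma}\label{lem-upward}
An assembly of $L$ can be replaced by a construction that uses only (1)--(4). For each new tangle there is an old one with at least as many arcs on every component of $L$.
\end{lemma}

\begin{proof}
We show by induction that each tangle of the assembly can be constructed, up to isotopy, after a collar has been attached to it. By (4), we may then use any collar that makes its boundary upward. Single arcs and operation (A) need no comment.

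For (B), braid the end points that are not glued. In this way, make the glued points the rightmost exits of an upward boundary for $T_1$, and the leftmost entrances of one for $T_2$. Add vertical strands to the right of $T_1$ and to the left of $T_2$, and stack. The two factors have as many arcs on each component as the result, which is the glued tangle with a collar.

For (C), braid the other end points so that the boundary is upward, with the two chosen points both on the far left or both on the far right. Then use (3).
\end{proof}

We prove Theorems \ref{thm-main} and \ref{thm-reduced} together. For the first, let $(\Lb,\Qb)=(\Lambda,Q)$. For the second, use an assembly of minimal width and let $(\Lb,\Qb)=(\C,X^\omega)$, where $\Lambda\to\C$ kills the positive degrees.

Fix a construction as in Lemma \ref{lem-upward}. A symmetric polynomial $c$ in an alphabet on $L_i$ has an image $\bar c\in\Lb$, obtained by substituting $\mathbb{X}_i$. For each tangle $T$ of the construction, let $\Qb_T$ be the image of its polynomial $Q_{\mathbb{T}}$. By our choices,
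\[
\Qb_T\text{ divides }\Qb .
\]

Fix $G=\Qb X^e$ for some $e\geq0$, and take $N>\deg G$. Write $G/\Qb_T=\sum a_jX^j$. Define a $\Lb$-linear derivation of $\EE\otimes\Lb$ by $\partial_T=\sum a_j\partial_j$. It vanishes on bimodule maps, has degree $2(\deg G-N)$, and satisfies
\begin{equation}\label{eq-partial}
\partial_T(P)=Q_{\mathbb{T}}\cdot G/\Qb_T .
\end{equation}

Whenever a strand is added by (1), mark its top end with an alphabet $\mathbb{Y}$. Every arc of $T$ contains at least one such point. Define
\[
Y_T=C_f(T)\otimes\Lb\otimes K\big(e_j(\mathbb{Y})-\overline{e_j(\mathbb{Y})}\big).
\]
Here $\mathbb{Y}$ runs over these marked points in $T$, and $1\leq j\leq|\mathbb{Y}|$. The Koszul complex is placed in the homological direction. By (S3):
\begin{equation}\label{eq-slide}
c\simeq\bar c\ \text{ on }Y_T,\text{ for every symmetric polynomial $c$ at an end point of }T.
\end{equation}
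The complex $Y_T$ is an iterated cone of copies of $C_f(T)$. By Lemma \ref{lem-trace}(c), we may replace it by an equivalent complex over $\EE\otimes\Lb$. We call $T$ \emph{flat} if $\kappa_{\partial_T}(Y_T)=0$. The empty tangle is flat.

\subsection{Adding, stacking and closing}

\begin{lemma}\label{lem-123}
Operations (1), (2) and (3) preserve flatness.
\end{lemma}

\begin{proof}
For (2), the two factors and their composite have the same $\Qb_T$. The coefficients of $Q_{\mathbb{T}}$ act in the same way at every level, and stacking preserves bimodule maps. So by Proposition \ref{prop-full}, $\partial_T$ satisfies the Leibniz rule for stacking. Hence
\[
\kappa(Y_{T_1}\otimes Y_{T_2})=\kappa(Y_{T_1})\otimes1+1\otimes\kappa(Y_{T_2})=0 .
\]

For (1) and (3), let $T'$ be the tangle with the extra strand and $T$ the one without it. Let $\mathbb{Y}$ be the alphabet at the extra exit. Write
\[
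Q_{\mathbb{Y}}\cdot G/\Qb_{T'}=\sum_jc_jX^j,\qquad c_j\in\Sym(\mathbb{Y})\otimes\Lb .
\]
Then $\partial_T=\sum\bar c_j\partial_j$. For every morphism $g$ with the boundary of $T$,
\[
\partial_{T'}(\iota g)=\sum_jc_j\,\iota(\partial_jg).
\]
Indeed, both sides obey the Leibniz rule, vanish on $\Lb$ and on bimodule maps, and agree on the coefficients of $P$. Therefore
\begin{equation}\label{eq-iota}
\kappa_{\partial_{T'}}(\iota Y_T)=\sum_jc_j\,\iota\big(\kappa_{\partial_j}(Y_T)\big).
\end{equation}

In case (1), $Y_{T'}$ is the tensor product of $\iota Y_T$ with a Koszul complex whose differential is killed by $\partial_{T'}$. On this product we may replace $c_j$ by $\bar c_j$, by \eqref{eq-slide}. So \eqref{eq-iota} gives
\[
\kappa_{\partial_{T'}}(Y_{T'})=\iota(\kappa_{\partial_T}(Y_T))\otimes1=0 .
\]

In case (3), $Y_T=\Tr\,Y_{T'}$. Let $\eta:\iota Y_T\to Y_{T'}$ be the counit from Lemma \ref{lem-trace}(a). The $c_j$ are central, so we may let them act on the target of $\eta$. Using \eqref{eq-natural}, \eqref{eq-iota} and \eqref{eq-slide} in turn, we get
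\[
0=\kappa_{\partial_{T'}}(Y_{T'})\circ\eta=\sum_jc_j\,\eta\circ\iota(\kappa_{\partial_j}(Y_T))=\eta\circ\iota(\kappa_{\partial_T}(Y_T)).
\]
The last class corresponds to $\kappa_{\partial_T}(Y_T)$ under the adjunction. So $T$ is flat.
\end{proof}

\subsection{Attaching a collar}
A collar may braid entrances with exits, so it does not act by tensoring with bimodules. We show that it respects the derivations nevertheless.

\begin{lemma}\label{lem-collar}
If $N$ is sufficiently large, operation (4) preserves flatness.
\end{lemma}

\begin{proof}
Let $T'$ be obtained from $T$ by attaching a collar. Write $\EE,\EE'$ for the two categories, tensored with $\Lb$, and $\partial,\partial'$ for their derivations.

The collar has an inverse up to Reidemeister moves of type II. By \cite[Theorem 8.1]{Wu}, tensoring with its complex is an equivalence of homotopy categories of complexes over $\hmf$. By Lemma \ref{lem-trace}(c), and since $\EE'$ is closed under summands, it takes an object $A\in\EE$ to a complex equivalent to a complex $(\Psi A,d_A)$ over $\EE'$. Thus
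\begin{equation}\label{eq-tilting}
H^i\Hom(\Psi A,\Psi A')=\begin{cases}\Hom_\EE(A,A')&\text{if }i=0,\\0&\text{if }i\neq0.\end{cases}
\end{equation}

\emph{Step 1: transporting $\partial'$ to $\EE$.}
By \eqref{eq-tilting} with $i=1$, we can write $\partial'(d_A)=[h_A,d_A]$, with $h_A$ homogeneous of the same degree as $\partial'$. Make these choices for indecomposable objects, and extend them to sums and shifts. The operator
\[
g\longmapsto\partial'(g)-h_{A'}g+gh_A
\]
is a derivation of the complexes $\Hom(\Psi A,\Psi A')$ and commutes with their differentials. By \eqref{eq-tilting} with $i=0$, it induces a derivation $\partial''$ of $\EE$.

\emph{Step 2: $\partial''=\partial$.}
Both derivations vanish on $\Lb$. On the coefficients of $P$, both are given by \eqref{eq-partial}, with $\mathbb{T}$ taken at the outer exits for $\partial''$ and at the inner exits for $\partial$. These actions agree by (S3).

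It remains to consider bimodule maps. Let $A_0$ be the sum of the indecomposable objects of $\SB$, one from each shift class. By (S1), the algebra $\End_\SB(A_0)$ has finitely many homogeneous generators, and its degrees are bounded below. Neither fact involves $N$. By Proposition \ref{prop-full}, the same lower bound holds in $\End_\EE(A_0)$. Since $\partial''$ has degree $2(\deg G-N)$, it kills all these generators when $N$ is large. So it vanishes on bimodule maps, as does $\partial$. Proposition \ref{prop-full} now gives $\partial''=\partial$.

\emph{Step 3: passing to complexes.}
Write $Y_T=(Y^p,d)$. By homological perturbation, $Y_{T'}$ is equivalent to a complex
\[
Z=\Big(\bigoplus_p(\Psi Y^p)[-p],\ \ d_Z=d_0+d_1+d_2+\cdots\Big).
\]
Here $d_j$ raises $p$ by $j$, $d_0$ consists of the maps $\pm d_{Y^p}$, and $d_1$ represents $d$ under \eqref{eq-tilting}.

Filter $\End(Z)$ by the amount by which $p$ is raised. By \eqref{eq-tilting}, the cohomology of the $j$-th graded piece is $\End^j(Y_T)$, concentrated in total degree $j$. Hence $H^1\End(Z)\cong H^1\End(Y_T)$. This isomorphism sends a cocycle of filtration at least $1$ to the class of its leading term.

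Let $h=\bigoplus h_{Y^p}$. The cocycle $\partial'(d_Z)-[h,d_Z]$ represents $\kappa_{\partial'}(Z)$ and has filtration at least $1$. Its leading term is $\partial'(d_1)-[h,d_1]$, which represents $\partial''(d)=\partial(d)$. So $\kappa_{\partial'}(Z)$ corresponds to $\kappa_\partial(Y_T)=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-reduced}}

\emph{Existence.}
Put $m=\deg\Qb$. Present $L$ as the closure of a braid $\beta$. After stabilizing each component often enough, $\Qb$ divides the image of $Q_\beta$ in $\Lb[X]$. Let $\overline{\CC}_\beta=\CC_\beta\otimes_\Lambda\Lb$. Change coordinates in its ground ring by
\[
\sum_{i<n}u_iX^i=\sum_{i<m}u'_iX^i+\Qb\sum_{e<n-m}v_eX^e .
\]
We claim that $\kappa_{\partial/\partial v_e}(\overline{\CC}_\beta)=0$ for each $e$.

Take $G=\Qb X^e$ and a large $N\geq n$. By Lemmas \ref{lem-123} and \ref{lem-collar}, the closed diagram $D$ at the end of our construction is flat. Its complex $Y_D$ consists of free $\Lb\otimes R_B$-modules, and $\partial_D(P)=G$.

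Choose the base points among the marked points used in $Y_D$. The Koszul complex in $Y_D$ computes the derived base change from the ring of all these alphabets to $\Lb$. Factor this base change through $\Lambda$. By Lemmas \ref{lem-koszul}(a) and \ref{lem-invariance},
\[
Y_D\cong(\CC_N(L)\Lotimes_\Lambda\Lb)\otimes E .
\]
The substitution in Proposition \ref{prop-braid} identifies $\Lb\otimes R_B$ with $\Lb[u][B_1,\dots,B_{N-n}]$, and it identifies $\partial_D$ with $\partial/\partial v_e$. By that proposition, $\overline{\CC}_\beta\otimes\C[B_1,\dots,B_{N-n}]$ is a direct summand of $Y_D$ up to homotopy. So its class $\kappa$ vanishes. Setting $B_1=\dots=B_{N-n}=0$ in a null-homotopy proves the claim.

By Lemma \ref{lem-integrate}, $\overline{\CC}_\beta$ is extended from a bigraded free model over $\Lb[u']$. Rename $u'$ as $u$, and call this complex $\CC(L)$ in the first case and $\widetilde{\CC}(L)$ in the second. This conclusion no longer involves the large $N$ used to reach it.

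For \emph{every} $N\geq2$, the substitution in Proposition \ref{prop-braid} sends $\sum u'_iX^i$ to $P\bmod\Qb$. So our complex has the required base changes. By part (ii) of that proposition, setting $u=0$ gives the HOMFLY-PT homology in the first case and $\widetilde H_\infty(L)$ in the second.

\emph{Consequences.}
For $N\geq m$, the element $\rho_N(u_i)$ is $\pm B_{N-i}$ plus a $\Lambda$-linear combination of $1,B_1,\dots,B_{N-m}$. So $\Lambda\otimes R_B=J[B_1,\dots,B_{N-m}]$, which gives the formula for $H_f(L)$. In particular, $B_1,\dots,B_{N-m}$ is a regular sequence on the finitely generated $R_B$-module $H_f(L)$. The Auslander--Buchsbaum formula bounds its projective dimension by $m$.

In the reduced case with $N\geq\omega$, the substitution is simply $u_i\mapsto\pm B_{N-i}$. The remaining statements of Theorem \ref{thm-reduced} follow.

\emph{Uniqueness.}
Let $\CC$ and $\CC'$ be two complexes as in Theorem \ref{thm-main}. We may take them minimal, that is, with differentials vanishing modulo the maximal homogeneous ideal $\mathfrak m$ of $J$. Choose $N\geq m$ so large that $(i,j)\mapsto i+Nj$ is injective on the bidegrees of their generators.

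Setting $B_1=\dots=B_{N-m}=0$ gives a homotopy equivalence $g:\CC\to\CC'$ over $J$ that preserves $i+Nj$. By minimality, $g$ is an isomorphism. Its component of bidegree $(0,0)$ is a chain map which agrees with $g$ modulo $\mathfrak m$. So this component is an isomorphism too. \qed

\begin{proof}[Proof of Corollary \ref{cor-rasmussen}]
Cut a diagram of $K$ open at a base point on an outer edge, with variable $x$. By Lemma \ref{lem-trace}, the matrix factorization of each resolution is a sum of shifts of that of an arc. So the terms of $\CC_N(K)$ are free over
\[
R_B[x]/(P(x))=\C[x,B_1,\dots,B_{N-1}].
\]
Over this ring, the Koszul complex of $x,B_1,\dots,B_N$ is quasi-isomorphic to a sum of two shifts of $\C$. Hence $\widetilde H_N(K)$ consists of two copies of the usual reduced $\mathfrak{sl}(N)$-homology.

The HOMFLY-PT complex is free over $\C[x]$, and its quotient by $x$ is a sum of two shifts of the reduced complex \cite[Section 2]{Ra}. So $\widetilde H_\infty(K)$ consists of two copies of the reduced HOMFLY-PT homology.

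By Theorem \ref{thm-reduced}, the first and last pages of Rasmussen's spectral sequence have the same finite dimension. So all its differentials vanish. The two special cases follow from Proposition \ref{prop-width}.
\end{proof}

\section{Bounds on the Width}\label{sec-width}

\subsection{Upper bounds}

\begin{lemma}\label{lem-gluing}
Let $T$ be obtained by gluing $T_1$ and $T_2$ along boundary intervals, with no condition on orientations. Suppose that the end points of each of $T_1$, $T_2$ and $T$ have total color at most $w$. Then, up to isotopy, $T$ is obtained from $T_1$ and $T_2$ by operations (A)--(C) through tangles of weight at most $\frac34w$.
\end{lemma}

\begin{proof}
Let $b$ be the total color of the glued strands. Let $a_1,a_2$ be the total colors of the other end points of $T_1,T_2$. We may assume that the strands passing from $T_1$ to $T_2$ have total color at least $b/2$.

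Insert a braid and its inverse along the interval, as collars, so that these strands come first. Glue along them by (B), and join the remaining pairs one at a time by (C). After (B), the end points have total color at most $a_1+a_2+b$. So all weights are at most
\[
\tfrac12(a_1+a_2+b)=\tfrac14\big((a_1+b)+(a_2+b)+(a_1+a_2)\big)\leq\tfrac34w .\qedhere
\]
\end{proof}

A \emph{carving} of a graph is a tree with trivalent internal nodes whose leaves are the vertices of the graph. Each edge of the tree divides the vertices into two sets. The width of the carving is the largest number of edges running between two such sets. The carving width is the minimum over all carvings. We use three published results.
\begin{itemize}
\item A $2$-connected graph has a carving of minimal width in which both sets are always connected \cite{ST}.
\item The medial graph of a connected plane graph with at least two edges has carving width equal to twice the branch-width of that graph \cite{ST}.
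\item A planar graph with $v$ vertices has branch-width at most $\sqrt{4.5\,v}$ \cite{FT}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop-width}]
(a) Sweep through the link from the bottom. Minima, crossings and maxima are instances of (B), (A) and (C), respectively.

(b) An arborescent link is the closure of a tangle built from crossings by gluing tangles with four end points along two of them. A crossing is a pair of arcs with a collar. Apply Lemma \ref{lem-gluing} with $w=4k$.

(c) The graph of $D$ is $2$-connected. Take a carving of minimal width with connected sets, and root it in the middle of an edge. A connected set of crossings with connected complement is cut out by a simple closed curve, so it spans a tangle.

Suppose that such a set is divided into its two children. Its complement is connected, so it lies in a single face of the graph spanned by the children. Hence the edges between the children are consecutive around each of them. The parent tangle is thus obtained by gluing the children along an interval. Apply Lemma \ref{lem-gluing} with $w=k\,\cw(D)$ at every node.

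(d) Disjoint unions of closed diagrams cost nothing, and nugatory crossings can be removed. So assume that $D$ is as in (c). It is the medial graph of each of its two Tait graphs, and one of these has at most $(c+2)/2$ vertices. Parallel edges do not affect the bound on branch-width, since that bound is at least $2$. Therefore
\[
\cw(D)\leq2\sqrt{4.5\,(c+2)/2}=3\sqrt{c+2},
\]
and (c) applies.
\end{proof}

\begin{remark}
In a pretzel knot with all parameters odd, consecutive columns are joined by two strands pointing the same way. So they can be glued by (B), and $\omega\leq2$ for color $1$. By Corollary \ref{cor-rasmussen}, the reduced Khovanov homology of such a knot has the same rank as its reduced HOMFLY-PT homology, however many columns it has.
\end{remark}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $\Omega$ be the tensor product of the top and bottom rings over the symmetric polynomials in all $n$ variables. It is the bimodule of the graph that merges all strands into one edge and splits them again. Call a bimodule \emph{full} if it is a free $\Omega$-module. By (S1), the composite of a full bimodule with any object of $\SB$, in either order, is full.

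The complex of a negative braid with all colors $1$ has homology only in its top degree, where it is a permutation bimodule. Normalize this degree to be $0$. For the negative half twist, the minimal complex has a full term in degree $0$. This is \cite[Theorem 6.9]{EW}, dualized and applied to the longest element of $S_n$.

Now let the colors be arbitrary. Insert bubbles in the strands and use fork sliding. This shows that the Rickard complex of a negative braid is, up to shifts and homotopy, a summand of the complex of its cable with scalars restricted. For the half twist, the forks absorb a half twist in each cable, so the cable may be taken to be the half twist on $n$ strands.

After normalizing, the minimal complex of every negative colored braid therefore lies in degrees $\leq0$ and has $H^0\neq0$. For the half twist, its term in degree $0$ is full.

Our braid contains two half twists. So its Rickard complex is equivalent to a complex $Y$ in degrees $\leq0$, with $H^0(Y)\neq0$, in which both $Y^0$ and $Y^{-1}$ are full. Let $W_N$ be the homology of the closure of the graph of $\Omega$. By \cite[Lemma 3.8, Theorem 3.12 and Proposition 3.13]{Wu}, $W_N\neq0$ exactly when $N\geq n$. Taking the closure is additive and $\Omega$-linear, so
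\[
H^0(\CC_N(L))\cong H^0(Y)\otimes_\Omega W_N,\qquad H^i(\CC_N(L))=0\quad\text{for }i>0 .
\]
The homological normalization used here does not depend on $N$. By the graded Nakayama lemma, $H^0(\CC_N(L))$ and $\widetilde H^0_N(L)$ are non-zero exactly when $N\geq n$.

A complex as in Theorem \ref{thm-main} would make the top non-zero degree independent of $N$ for $N\geq\max\{m,2\}$. Since $n\geq3$, this forces $m\geq n$. In the same way, Theorem \ref{thm-reduced} forces $\omega(L)\geq n$. The braid itself gives $\omega(L)\leq n$.

Finally, take $\widetilde{\CC}(L)$ minimal. Then $\widetilde H_N(L)$ is the homology of a differential on $\widetilde H_\infty(L)$. In degree $0$, the space $\widetilde H_\infty(L)\cong\widetilde H_n(L)$ is non-zero, while $\widetilde H_N(L)$ vanishes for $N<n$. So the dimension drops strictly.
\end{proof}

\end{document}
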